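# Maximal syzygies of subschemes of complete intersections in higher dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be any field, $0\le r\le n$, and $2\le e_1\le\dots\le e_r<\infty$. Put
$$S=k[x_1,\dots,x_n,z],\qquad R=S/(x_1^{e_1},\dots,x_r^{e_r}),\qquad Y=\operatorname{Proj}R\subseteq\mathbb P^n .$$
For a polynomial $p\ne0$, let $\mathcal H(p)$ be the set of saturated homogeneous ideals $I\subset R$ such that $R/I$ has Hilbert polynomial $p$. We ask whether one ideal of $\mathcal H(p)$ maximizes all total Betti numbers at once.

**Previous results.**

* For $Y=\mathbb P^n$ the answer is yes, by Valla [V] for constant $p$ and by Caviglia–Murai [CM] for all $p$.
* For arbitrary $Y$ and constant $p=d$, Caviglia–Sammartano [CS, Theorem 3.7] proved that an explicit ideal $\mathfrak C(d)$ maximizes the Betti numbers over $S$.
* They conjectured the same for the infinite resolutions over $R$ [CS, Conjecture 4.1]. They proved this when all $e_i=2$ and $\operatorname{char}k=0$ [CS, Theorem 4.3].
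* The recent preprint [O] proves the lex-plus-powers conjecture in characteristic zero. With [CS, Proposition 5.4], it extends the bound over $S$ to finite subschemes of arbitrary complete intersections. It compares only ideals with the same Hilbert *function*.

We treat subschemes of positive dimension, over both $S$ and $R$, in every characteristic.

**Theorem A.** *Suppose $\mathcal H(p)\neq\emptyset$, and suppose that $\deg p<\dim Y$, or $p$ is constant, or $r\le1$. Then there is a monomial ideal $\mathcal E\in\mathcal H(p)$, independent of $k$, such that*
$$\beta_i^S(R/I)\le\beta_i^S(R/\mathcal E)\qquad\text{and}\qquad\beta_i^R(R/I)\le\beta_i^R(R/\mathcal E)$$
*for all $I\in\mathcal H(p)$ and all $i$. If $p=d$ is constant, then $\mathcal E=\mathfrak C(d)$. In particular, [CS, Conjecture 4.1] holds over every field.*

The hypothesis on $p$ cannot be dropped, even for $r=2$.

**Theorem B.** *Let $Y=V(x_1^2,x_2^9)\subset\mathbb P^5$ and $p(s)=\binom{s+4}4-\binom{s-3}4+344$. No ideal of $\mathcal H(p)$ maximizes both $\beta_1^S(R/I)$ and $\beta_5^S(R/I)$.*

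The next corollary is the only statement that depends on [O].

**Corollary C.** *Let $\operatorname{char}k=0$, and let $X\subseteq\mathbb P^n$ be any complete intersection of degrees $e_1,\dots,e_r$. Let $Z\subset X$ be a nonempty closed subscheme with Hilbert polynomial $p$ and $\dim Z<\dim X$. Then $\beta_i^S(S/I_Z)\le\beta_i^S(R/\mathcal E)$ for all $i$.*

For integral $X$ this covers all nonempty proper closed subschemes. The bound is attained when $X=Y$.

**Sources of ideas.** Slicing by the last variable follows [CS], and the reduction in §4.1 follows [CM]. The induction in §4 is in the spirit of Green's proof of Macaulay's theorem [G]. For $r=0$ it gives a shorter proof of the Caviglia–Murai theorem, as requested in [CM]. Two-variable compression is used in [MM], and additive formulas like (2) appear for polynomial rings in [CM, W]. As I recall, an early version of [CS] announced a result for all $p$. The final version treats only constant $p$, and Theorem B shows that some restriction is necessary.

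## 2. Conventions

Put $e_j=\infty$ for $j>r$, $T=k[x_1,\dots,x_n]$ and $A=T/(x_1^{e_1},\dots,x_r^{e_r})$. Let $A_j\subseteq A$ be the subring generated by $x_1,\dots,x_j$, and let $B=A_r$. Graded pieces are written $[M]_d$, and $\mathfrak m$ is the maximal ideal. We write $P^C_M=\sum_i\beta_i^C(M)t^i$ and compare series coefficientwise. Also $s_+=\max(s,0)$, and $\mathbf 1(\cdot)$ is an indicator.

"Monomial" means nonzero monomial. We use three orders:

* $<_{\rm lex}$ is the pure lexicographic order with $x_1>\dots>x_n$.
* $<$ compares degrees first and then uses $<_{\rm lex}$.
* $u\prec u'$ means that $u$ has the smaller exponent at the *last* variable where they differ.

A *move* replaces $u$ by $x_i(u/x_l)$, where $i<l$ and $x_l\mid u$. A monomial ideal is *stable* if it is closed under moves (this is usually called strongly stable). A *staircase* is the set of monomials outside a stable ideal. A *segment* is a finite initial set for $<$.

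The ideal $\mathfrak C(d)$ is generated by the monomials of $A$ outside the segment of size $d$. Let $C_d$ be the analogous ideal of $B$. The *shadow* of a set of monomials is $\Gamma M=\{u: ux_l\in M\text{ for some }l\}$.

We use the Clements–Lindström theorem [CL]. Among sets of monomials of a given degree and size, the lex-smallest set has the smallest shadow, and the lex-largest set has the fewest multiples in the next degree. Every homogeneous ideal $K\subseteq A$ has the Hilbert function of a unique lex ideal $\operatorname{Lex}K$.

Let $\mathcal M(p)$ be the set of monomial ideals $K\subset A$ with $\dim[A/K]_{\le s}=p(s)$ for $s\gg0$. For $K\in\mathcal M(p)$ we have $KR\in\mathcal H(p)$. The Betti numbers of $R/KR$ over $S$ and $R$ equal those of $A/K$ over $T$ and $A$.

Conversely, let $I\in\mathcal H(p)$. After extending $k$ and changing only the coordinate $z$, we may assume that $z$ is regular on $R/I$. Reducing modulo $z$ and taking an initial ideal gives a member of $\mathcal M(p)$. By semicontinuity, neither sequence of Betti numbers decreases. So we may work in $\mathcal M(p)$, over $T$ and $A$.

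## 3. Stable ideals and segments

Let $q$ be either $0$ or the number of indices with $e_i=2$. Put
$$Q_j=k[x_1,\dots,x_j]/(x_i^2:i\le\min(j,q)),\qquad \pi_j=P_k^{Q_j}=\frac{(1+t)^j}{(1-t^2)^{\min(j,q)}} .$$
The minimal resolution of $k$ over $Q_j$ is a tensor product of one-variable resolutions. The $i$-th factor is periodic for $i\le q$, and is a Koszul complex on a generator $\zeta_i$ for $i>q$. For an ideal $K\subseteq A_j$, let $\mathcal C(K)$ be this resolution tensored with $A_j/K$, and put $P_j(K)=P^{Q_j}_{A_j/K}$.

Let $K=\bigoplus_{s<e_j}K_sx_j^s$ be stable, with $K_s\subseteq A_{j-1}$, and put $K_\top=\bigcup_sK_s$. Each $K_s/K_{s-1}$ is killed by $x_1,\dots,x_{j-1}$. Hence $\ell(K)=\dim K_\top/K_0$ is finite. We have
$$P_j(K)=P_{j-1}(K_0)+\ell(K)(\pi_j-\pi_{j-1})+\mathbf 1(q<j\le r)\,tP_{j-1}(K_\top).\tag{1}$$

To see this, split $\mathcal C(K)$ by its $x_j$-degree $s$. Degree $0$ gives $\mathcal C(K_0)$. If $j>q$, each degree $0<s<e_j$ gives the cone of $\mathcal C(K_{s-1})\twoheadrightarrow\mathcal C(K_s)$, which contributes $t\pi_{j-1}\dim(K_s/K_{s-1})$. Degree $s=e_j$ gives a shift of $\mathcal C(K_\top)$. If $j\le q$, each degree $s\ge1$ gives a shifted cone of $\mathcal C(K_0)\twoheadrightarrow\mathcal C(K_1)$, which contributes $t^s\pi_{j-1}\ell(K)$. Summing gives (1).

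Define weights by $w(1)=0$ and, for $u\in A_{j-1}$ and $s>0$,
$$w(ux_j^s)=\begin{cases}(1+t)\pi_j&j\le q,\\ \pi_j+t\,w(u)&j>q,\ s=e_j-1,\\ \pi_j&\text{otherwise.}\end{cases}$$
Let $K\subseteq K'\subseteq A_j$ be stable with $\dim K'/K<\infty$. Then $\ell(K)-\ell(K')=\dim K'_0/K_0-\dim K'_\top/K_\top$, and $K'_\top=K_\top$ if $j>r$. So (1) and induction on $j$ give
$$P_j(K)-P_j(K')=\sum_{u\in K'\setminus K}(\pi_j-w(u)),\tag{2}$$
where the sum is over monomials.

For $\sigma\subseteq\{q+1,\dots,r\}$, put $x^\sigma=\prod_{i\in\sigma}x_i^{e_i-1}$.

**Lemma 1.** *If $u\prec u'$, then $w(u)\le w(u')$. If moreover $u=x^\sigma$, then $w(u')-w(u)\ge(1+t)t^{|\sigma|}$.*

*Proof.* We have $(1+t)\pi_{j-1}\le\pi_j$. Induction on $j$ gives $w(u)\le(1+t)\pi_j$ for $u\in A_j$, and $w(x^\sigma)\le(1+t)(\pi_j-t^{|\sigma|})$ for $x^\sigma\in A_j$.

Let $x_j$ be the last variable dividing $u'$. Then $u\in A_j$ and $w(u')\ge\pi_j$. If $u\in A_{j-1}$, both claims follow from the bounds above. Suppose $x_j\mid u$. If $j>q$ and the exponent of $x_j$ in $u$ is $e_j-1$, the same holds for $u'$, and we cancel this power and use induction. Otherwise $u$ is not of the form $x^\sigma$, and the first claim is immediate from the definition. ∎

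**Lemma 2.** *Let $u,u'$ be monomials of $A_j$ and $s\ge0$. Suppose that $\deg u+s<\deg u'$, or that $\deg u+s=\deg u'$ and $u\le_{\rm lex}u'$. Then $u$ has a multiple of degree $\deg u+s$ in $A_j$ that is $\le u'$.*

*Proof.* The first case is clear, as is the case $u\mid u'$. Otherwise let $x_i$ be the first variable where $u$ and $u'$ differ. Then $\operatorname{lcm}(u,u')/x_i$ is a multiple of $u$, has degree at least $\deg u'$, and is $<_{\rm lex}u'$. A suitable divisor of it works. ∎

Taking $s=1$ shows that the shadow of a segment is a segment. The shadow of a staircase is a staircase, because $K:\mathfrak m$ is stable when $K$ is.

**Lemma 3.** *Let $M$ be a finite staircase and $D$ a segment of $A_j$, with $|D|=|M|$.*

*(a) Every $\prec$-initial set contains at least as many elements of $D$ as of $M$. Equivalently, there is a bijection $\varphi:D\setminus M\to M\setminus D$ with $u\prec\varphi(u)$ for all $u$.*

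*(b) $|\Gamma^sD|\le|\Gamma^sM|$ for all $s$.*

*Proof.* We induct on $j$, the case $j=0$ being trivial. Write $M=\bigsqcup M_sx_j^s$. The $M_s$ are staircases, and $\Gamma M_s\subseteq M_{s+1}$ for $s+1<e_j$. Let $D_s$ be the segment of $A_{j-1}$ of size $|M_s|$, and put $M'=\bigsqcup D_sx_j^s$. By induction, $\Gamma D_s\subseteq D_{s+1}$ for $s+1<e_j$, and it suffices to prove (a) for $M'$.

Take $ux_j^s\in D\setminus M'$ and $u'x_j^{s'}\in M'\setminus D$. Then $ux_j^s<u'x_j^{s'}$. If $s\ge s'$, Lemma 2 gives $u\in\Gamma^{s-s'}D_{s'}\subseteq D_s$, a contradiction. So $s<s'$, which proves (a).

For (b), take $q=0$. The coefficient of $t^j$ in $P_j$ of the ideal complementary to $M$ is the socle dimension $|M|-|\Gamma M|$. So (a), Lemma 1 and (2) with $K'=A_j$ give $|\Gamma D|\le|\Gamma M|$. Now iterate. ∎

## 4. The extremal ideal

Write $H_j(K,i)=\dim[A_j/(K\cap A_j)]_i$.

**Proposition 4.** *Under the hypotheses of Theorem A, there is a stable $E\in\mathcal M(p)$ such that $E\cap B$ is one of the ideals $C_d$ and, for every stable $K\in\mathcal M(p)$,*
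$$\sum_{i\le s}H_j(K,i)\le\sum_{i\le s}H_j(E,i)\qquad(r\le j\le n,\ s\gg0).$$

For constant $p$, Lemma 3(a) shows that the complement of a segment works. For the rest of this section, $\deg p\ge1$, so $r<n$.

### 4.1. Reduction to a finite problem

Let $K$ be stable and $L=\operatorname{Lex}K$. We claim that $H_j(K,i)\le H_j(L,i)$ for $j\ge r$, and use descending induction on $j$. Let $j>r$, and let $M$ be the set of degree $i$ monomials of $A_j$ outside $K$. Stability gives $\Gamma M=\{u:ux_j\in M\}$. The set $M'$ of the $|M|$ lex-smallest monomials of $[A_j]_i$ lies outside $L$ by induction. By [CL],
$$H_{j-1}(K,i)=|M|-|\Gamma M|\le|M'|-|\Gamma M'|=|M'\cap A_{j-1}|\le H_{j-1}(L,i).$$

All lex ideals $L\in\mathcal M(p)$ agree in large degrees. Hence $U=L:x_n^\infty=L:\mathfrak m^\infty$ and the finite number $\dim U/L$ depend only on $p$. It therefore suffices to solve the following problem.

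> **(P)** Among stable ideals $E\subseteq U$ with a given finite $\dim U/E$, find one such that $E\cap B$ is some $C_d$ and $U\setminus E$ has the largest number of monomials in each $A_j$, $j\ge r$.

If $U=0$ there is nothing to prove. Otherwise, multiplying by powers of $x_n$ to equalize degrees shows that $U$ is closed upwards for $<_{\rm lex}$. So $U$ is spanned by the monomials $u\ge_{\rm lex}u_*$, for some $u_*\ne1$.

Until §4.6, assume $\deg p<n-r$. Then $U$ contains a monomial in $x_{r+1},\dots,x_n$, so
$$u_*=x_{r+1}^{a_{r+1}}\cdots x_{m-1}^{a_{m-1}}x_m^{a_m+1}\qquad(m>r,\ a_j\ge0).$$
Let $U_j$ be the set of monomials of $U\cap A_j$. Then $U_r$ consists of all monomials of $B$ except $1$. For $r<j\le m$, put $\omega_j=\prod_{r<i<j}x_i^{a_i}$. Then
$$U_j=\{ux_j^s:u\in U_{j-1},\ s\ge0\}\ \sqcup\ \{\omega_jx_j^s:s>a_j\}.$$
We call the second part the *ray*. For $j>m$ only the first part is present, and we put $a_j=\infty$.

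### 4.2. Perfect sets and links

For $j>r$, a *$j$-set* is a finite set $N\subset U_j$ such that $U_j\setminus N$ spans a stable ideal of $A_j$. We use the following notation.

* The *slices* of $N$ are $N_s=\{u\in U_{j-1}:ux_j^s\in N\}$, and $N_0$ is its *base*.
* $h(N)$ is the number of elements of $N$ on the ray, and $\varepsilon(N)=\mathbf 1(h(N)>0)$.
* $\partial N=\{u\in U_j:ux_j\in N\}$. This is again a $j$-set.
* The *height* of $v\in U_j$ is the largest $\eta$ with $v/x_j^\eta\in U_j$.

Thus $|\partial^iN|$ counts the elements of $N$ of height at least $i$, and
$$h(\partial N)=(h(N)-1)_+,\qquad |N|-|\partial N|=|N_0|+\varepsilon(N).\tag{3}$$
Call $v\in N$ *removable* if $N\setminus v$ is a $j$-set. The $<$-largest element of $N$ is removable. The next element of the ray can always be added to $N$, because the ray is the lex-lowest part of $U_j$.

We call a $j$-set $N$:

* *tight* if it maximizes $2|N_0|+\varepsilon(N)$ among $j$-sets of its size, and hence maximizes both $|N_0|$ and $|N_0|+\varepsilon(N)$;
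* *good* if $\partial^iN$ is tight for every $i\ge0$;
* *extremal* if $\{1\}\cup(N\cap B)$ is a segment of $B$, and $|N\cap A_i|\ge|N'\cap A_i|$ for all $r\le i\le j$ and all $j$-sets $N'$ with $|N'|\le|N|$;
* *perfect* if it is good and extremal.

Problem (P) asks for extremal $n$-sets of every size. We prove a stronger statement by induction on $j$.

For $j\le m$, a *link of size $b$* consists of perfect $j$-sets $G,G^+$ of sizes $b,b+1$ and a removable $v\in G^+$, satisfying one of these conditions:

* **(α)** $G=G^+\setminus v$.
* **(β)** The height of $v$ is at least $h(G^+)$, and $|\partial^iG^+|-|\partial^iG|=\mathbf 1(i\le h(G))$ for all $i\ge0$.

We show that links of every size exist for $r<j\le m$.

### 4.3. The level $j=r+1$

If $r=0$, there is exactly one $1$-set of each size, and these sets give links of type (α). Let $r\ge1$, $y=x_{r+1}$ and $a=a_{r+1}$. List the elements of $U_{r+1}$ off the ray as $u_1<u_2<\cdots$. Put
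$$\lambda_J=\deg_yu_J,\qquad\gamma_J=\max(\lambda_J,\deg u_J-a),\qquad\lambda_0=\gamma_0=0.$$

We have $\lambda_{J+1}\ge\lambda_J-1$. Indeed, let $u_J=uy^s$ with $u\in B$ and $s\ge1$. If $u$ has a lex successor $u'$ in $B$, then $\deg u'\le\deg u+1$, so $u_{J+1}=u'y^{s'}$ with $s'\ge s-1$. Otherwise $u_{J+1}=x_ry^{\deg u_J}$. It follows that
$$\gamma_{J+1}\ge\gamma_J-1,\quad\text{with equality only if }\gamma_J=\lambda_J\text{ and }\gamma_{J+1}=\lambda_{J+1}.\tag{4}$$

Let $Z(J,h)$ consist of $u_1,\dots,u_J$ and the first $h$ elements of the ray. It is a $j$-set if $J=0$ or $h\ge\deg u_J-a$. Call it *balanced* if $\gamma_J\le h\le\gamma_{J+1}$.

**Balanced sets are preserved by $\partial$.** We have $\partial Z(J,h)=Z(J',(h-1)_+)$, where $J'$ is the number of $i\le J$ with $\lambda_i>0$. Multiplication by $y$ raises $\gamma$ by one.

If $J'>0$, then $yu_{J'}=u_i$ for the last $i\le J$ with $\lambda_i>0$. Either $i=J$ or $\lambda_i=1$, so $\gamma_i\le\max(1,h)$. Likewise $yu_{J'+1}=u_{i'}$ for the first $i'>J$ with $\lambda_{i'}>0$, and $\gamma_{i'}\ge\gamma_{J+1}\ge h$. Hence $\gamma_{J'}\le(h-1)_+\le\gamma_{J'+1}$.

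**Balanced sets are perfect.** Let $J(b)$ be the $b$-th positive index with $\lambda=0$, and put $J(0)=0$. We claim that a $j$-set $N$ with $|N_0|=b$ has at least $J(b)$ elements off the ray and at least $\gamma_{J(b)}$ on it.

We may assume $b>0$. Let $D$ be the segment of $B$ ending at $u_{J(b)}$. It has the same size as the staircase $N_0\cup\{1\}$. Stability gives $N_s\supseteq\Gamma^s(N_0\cup\{1\})\setminus\{1\}$, so $|N_s|\ge|\Gamma^sD\setminus\{1\}|$ by Lemma 3(b). By Lemma 2, $uy^s\le u_{J(b)}$ implies $u\in\Gamma^sD$. This proves the first bound. Next, $N_0$ contains a monomial of some degree $d\ge\deg u_{J(b)}$. If $d>a$, stability forces $y^d\in N$. This proves the second bound.

Now let $Z(J,h)$ be balanced, with base of size $b$. By (4), $i+\gamma_i$ is nondecreasing in $i$. So a $j$-set with a larger base has size at least $J+1+\gamma_{J+1}>J+h$. If $h=0$, then $J=J(b)$, so a $j$-set of size $J$ with base of size $b$ misses the ray. Thus $Z(J,h)$ is tight and extremal. By the previous step it is perfect.

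**Links.** Given $c$, write $c=J+h$ with $\gamma_J\le h\le\gamma_{J+1}$, and put $G=Z(J,h)$. If $h<\gamma_{J+1}$, then $G^+=Z(J,h+1)$ gives (α).

Otherwise let $J^*\ge J+1$ be the largest index with $J^*+\gamma_{J^*}=c+1$. The set $G^+=Z(J^*,\gamma_{J^*})$ is balanced, and $v=u_{J^*}$ is removable. If $J^*=J+1$, we have (α). If $J^*>J+1$, then by (4), passing from $G$ to $G^+$ adds elements of heights $h,h-1,\dots,\gamma_{J^*}$ and deletes ray elements of heights $h-1,\dots,\gamma_{J^*}$. This gives (β).

### 4.4. The inductive step

Let $j\ge r+2$ and $a=a_j$, and assume that good $(j-1)$-sets of every size exist.

**Lower bounds.** For a $(j-1)$-set $G$, put $\Sigma(G)=\sum_{i\ge0}|\partial^iG|$ and
$$\kappa(G)=\Sigma(G)+(h(G)-a)_+=|G|+\sum_{i\ge0}\Big(|\partial^{i+1}G|+\mathbf 1(i\ge a)\,\varepsilon(\partial^iG)\Big).$$
A good $G$ minimizes both $|\partial^{i+1}G|$ and $|\partial^{i+1}G|+\varepsilon(\partial^iG)$ among sets of size at least $|G|$. For $i=0$, shrink the competing set to size $|G|$ and use (3). The general case follows by induction on $i$.

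So the minima $\Sigma_b$ and $\kappa_b$ of $\Sigma$ and $\kappa$ on sets of size $b$ are attained by every good set of size $b$. Both are strictly increasing in $b$, and $\kappa_0=0$.

For a $j$-set $N$, stability gives $N_s\supseteq\partial^sN_0$. It also gives $h(N)\ge h(N_0)-a$: if $\omega_jx_{j-1}^s\in N$ and $s>a$, then $\omega_jx_j^s\in N$. Hence $|N|\ge\max(\kappa_b,\Sigma_b+h(N))$, where $b=|N_0|$. This yields a criterion.

> **(T)** Let $|N_0|=b$ and $|N|<\kappa_{b+1}$. Suppose that $h(N)>0$, or $|N|=\Sigma_b$, or $j>m$. Then $N$ is tight. If $N_0$ is extremal, so is $N$.

**Cones.** Let $G$ be a $(j-1)$-set and $h\ge(h(G)-a)_+$, with $h=0$ if $j>m$. Let $\mathsf C(G,h)$ be the set with slices $\partial^sG$ and the first $h$ elements of the ray. Suppose $v\in G$ is removable of height $\eta$, and $0\le g\le\eta+1$. Define $\mathsf C(G,h;v,g)$ by replacing the slices with $s<g$ by $\partial^s(G\setminus v)$. This deletes one element of each height $0,\dots,g-1$.

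Each such set $N$ is a $j$-set. Its slices are $(j-1)$-sets with $\partial N_s\subseteq N_{s+1}\subseteq N_s$, because $\partial G\subseteq G\setminus v$. So the part of $U_j\setminus N$ off the ray spans a stable ideal. A ray element $\omega_jx_j^s\notin N$ has $s>h(G)$. The substitution $x_j\mapsto x_{j-1}$ therefore sends it, and all its multiples and moves, into $U_{j-1}\setminus G$. The same substitution sends the part of $N$ off the ray into $G$. So none of those multiples or moves lies in $N$.

**Two families of perfect sets.** Now let $j\le m$, and let $(G,G^+,v)$ be a link of size $b$ at level $j-1$. Let $\eta$ be the height of $v$. Put $\lambda=\eta$ in case (α) and $\lambda=h(G)$ in case (β). In both cases
$$|\partial^iG^+|-|\partial^iG|=\mathbf 1(i\le\lambda),\qquad\Sigma(\partial^iG^+)-\Sigma(\partial^iG)=(\lambda+1-i)_+.\tag{5}$$
Put $h^-=(h(G)-a)_+$, $h^+=(h(G^+)-a)_+$, and
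$$V_h=\mathsf C(G,h),\qquad W_g=\mathsf C(G^+,h^+;v,g).$$
These sets have sizes $\Sigma_b+h$ and $\kappa_{b+1}-g$.

*The set $V_h$ is perfect if $h=h^-$ or $h^-\le h\le\lambda$.* We have $\partial^iV_h=\mathsf C(\partial^iG,(h-i)_+)$. Put $b'=|\partial^iG|$. If $h=h^-$ or $i\ge h$, this set has size $\kappa_{b'}$. Otherwise $i<h\le\lambda$, and by (5) its size is less than $\Sigma_{b'+1}$. If it misses the ray, its size is $\Sigma_{b'}$. So (T) applies in all cases.

*The set $W_g$ is perfect if $0\le g\le\min(h^+,\eta+1)$.* Put $b'=|\partial^iG^+|$. For $i\ge g$, the set $\partial^iW_g=\mathsf C(\partial^iG^+,(h^+-i)_+)$ has size $\kappa_{b'}$. For $i<g$, it meets the ray, has base of size $b'-1$, and has size less than $\kappa_{b'}$. So $W_g$ is good by (T).

It remains to see that the base of $W_g$ is extremal. The base is $G^+$ if $g=0$, and it is $G$ if $g>0$ in case (α). If $g>0$ in case (β), then $\eta\ge h^+\ge1$, so $v\notin A_{j-2}$. The base $G^+\setminus v$ is then extremal because $G^+$ is.

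**Links at level $j$.** Given $c$, choose $b$ with $\kappa_b\le c<\kappa_{b+1}$. Write $c=\Sigma_b+h=\kappa_{b+1}-g$. Then
$$h\ge h^-,\qquad g\ge1,\qquad h+g=\lambda+1+h^+ .$$
There are four cases.

1. Suppose $h<\lambda$. Then $(V_h,V_{h+1})$ has type (α).
2. Suppose $h\ge\lambda$ and $g\ge\eta+2$. Then $h^+\ge g-1>\eta$, so the given link has type (α). Thus $\lambda=\eta$ and $h^+\le h^-+1$. This forces $h=h^-$, $h^+=h+1$ and $g=\eta+2$. So $W_{\eta+1}$ is $V_h$ with one more ray element, and $(V_h,W_{\eta+1})$ has type (α).
3. Suppose $h>\lambda$ and $g\le\eta+1$. Then $g\le h^+$, and $(W_g,W_{g-1})$ has type (α).
4. Suppose $h=\lambda$ and $g\le\eta+1$. Then $h^+=g-1\le\eta$. The element of $W_{h^+}\setminus W_{h^++1}$ is removable and has height $h^+$. Moreover $|\partial^iW_{h^+}|=\Sigma(\partial^iG^+)$ and $|\partial^iV_\lambda|=\Sigma(\partial^iG)+(\lambda-i)_+$. By (5), the difference is $\mathbf 1(i\le\lambda)$. So $(V_\lambda,W_{h^+})$ has type (β).

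### 4.5. The levels $j>m$

From level $m$ on, we carry the following statement. For each $b$, there are a perfect set $G$ of size $b$ and a set $G'=G\cup\{v\}$ whose numbers $|\partial^iG'|$ equal those of a good set of size $b+1$.

At level $m$ this follows from a link. Take $G'=G^+$ in case (α), and add the next ray element to $G$ in case (β).

Given such a pair at level $j-1\ge m$, let $\eta$ be the height of $v$ and put $W_g=\mathsf C(G',0;v,g)$ for $0\le g\le\eta+1$. Here $\kappa=\Sigma$, and the sizes of these sets run from $\Sigma_{b+1}$ down to $\Sigma_b$. With $b'=|\partial^iG'|$, the set $\partial^iW_g$ has size $\Sigma_{b'}-(g-i)_+$ and base of size $b'-\mathbf 1(i<g)$. So every $W_g$ is good by (T). For $g\ge1$ its base is $G$, so it is perfect. The pairs $W_g\subset W_{g-1}$ prove the statement at level $j$.

This solves (P) when $\deg p<n-r$.

### 4.6. The remaining case

Suppose $r\le1$, $\deg p=n-r$ and $U\ne0$. Then $r=1$, and the condition on $E\cap B$ is automatic. Write $u_*=x_1^su'$ with $x_1\nmid u'$. Division by $x_1^s$ turns (P) into the same problem for $\{u\ge_{\rm lex}u'\}$ in $A/(x_1^{e_1-s})$, where $x_1$ is omitted if $e_1-s=1$. That problem is solved above if $u'\ne1$, and by Lemma 3(a) if $u'=1$. This proves Proposition 4. ∎

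## 5. Compression and infinite resolutions

In characteristic zero, Murai and Peeva [MP] reduce the comparison of Betti numbers over $A$ to stable ideals. To treat every characteristic, we construct an upper bound $\Psi$ for the Poincaré series over $A$. It does not decrease under compression, and it is exact for the ideals $C_d$.

### 5.1. Compression

Fix $i<j$, and put $x=x_i$, $y=x_j$, $a=e_i$, $b=e_j$ and $V=k[x,y]/(x^a,y^b)$, where infinite powers are omitted. Write a monomial ideal of $A$ as $K=\bigoplus_fK_ff$, where $f$ runs over the monomials in the other variables and $K_f\subseteq V$. Its *compression* is the ideal $K^*=\bigoplus_f(\operatorname{Lex}K_f)f$.

Apply the compressions for all pairs cyclically. In each degree the process stabilizes, since monomials only move up in the lex order. The limit is a finitely generated ideal with the same Hilbert function, so it is reached after finitely many steps. It is fixed by all compressions, so it is stable.

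**Lemma 5.** *Grade by total degree in $x,y$ and by the degree in each other variable. In every such multidegree, the Betti numbers of $A/K$ over $Q_n$ are at most those of $A/K^*$.*

*Proof.* **Case $i\le q$.** We use a distraction, as in [BCR]. Put $c_1=1$, put $c_b=-1$ if $b<\infty$, and let all other $c_s$ be $0$. Define a linear automorphism of $T$ by $\phi(uy^s)=u\prod_{l\le s}(y+c_lx)$, for monomials $u$ not involving $y$.

Polarize the defining ideals of $Q_n$ and $A/K$ in the variable $y$. The specializations $y_l\mapsto y$ and $y_l\mapsto y+c_lx$ give the original ideals and their images under $\phi$. Both are reductions modulo regular sequences, because they give the same Hilbert series. So applying $\phi$ to both ideals preserves Betti numbers.

The map $\phi$ preserves the defining ideals of $Q_n$ and $A$. On $V$, it sends $y^s$ to $y^s+xy^{s-1}$ for $0<s<b$ and fixes the other monomials. Hence the initial ideal of $\phi(K)$ for the $x$-degree is $K^*$, and semicontinuity applies.

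**Case $i>q$.** Fix $d$, and let $\mathcal K$ be the degree $d$ part of the Koszul complex of $V$:
$$[V]_{d-2}\,\zeta_x\zeta_y\to[V]_{d-1}\zeta_x\oplus[V]_{d-1}\zeta_y\to[V]_d .$$
An ideal $H\subseteq V$ gives a subcomplex $\mathcal K(H)$. The part of $\mathcal C(K)$ of $(x,y)$-degree $d$ is built from the complexes $\mathcal K/\mathcal K(K_f)$ and the natural surjections between them. Its isomorphism type is unchanged if we apply one automorphism of $\mathcal K$, as a complex of vector spaces, to all the $\mathcal K(K_f)$. By semicontinuity, it suffices to degenerate all the $\mathcal K(K_f)$ simultaneously to the $\mathcal K(\operatorname{Lex}K_f)$ by such automorphisms. We may assume $k$ is algebraically closed.

The irreducible group $\operatorname{Aut}\mathcal K$ acts on $\mathcal K_l$ as the full stabilizer of the flag $\mathcal B_l\subseteq\mathcal Z_l$ of boundaries and cycles. The orbit closure of a subspace $W$ is therefore a Schubert variety. It consists of the subspaces of the same dimension that meet $\mathcal B_l$ and $\mathcal Z_l$ in dimensions at least those of $W$.

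For $l=0,2$ the flag is trivial. For $l=1$,
$$\dim\mathcal K_1(H)\cap\mathcal Z_1=2\dim[H]_{d-1}-\dim[V]_1[H]_{d-1},$$
$$\dim\mathcal K_1(H)\cap\mathcal B_1=\dim[H:(x,y)]_{d-2}-\dim\mathcal Z_2 .$$
By [CL], neither number decreases when a monomial ideal $H$ is replaced by $\operatorname{Lex}H$. So $\mathcal K_l(\operatorname{Lex}H)$ lies in the orbit closure of $\mathcal K_l(H)$.

Next split $\mathcal K=\bigoplus_s\mathcal K^s$ by $x$-degree. If $\dim\mathcal K^s_1=2$, then $\mathcal K^s$ is the direct sum of the subcomplexes generated by $x^sy^{d-s-1}\zeta_y$ and by $x^{s-1}y^{d-s-1}\zeta_x\zeta_y$. Give these the weights $2s+1$ and $2s$. Otherwise give $\mathcal K^s$ the weight $2s$.

These weights define a one-parameter subgroup of $\operatorname{Aut}\mathcal K$. On each $\mathcal K_l$ they are distinct, and $\mathcal K_l(\operatorname{Lex}H)$ is a sum of the highest weight spaces. By the orbit closure statement, for general $g\in\operatorname{Aut}\mathcal K$, each of the finitely many spaces $g\mathcal K_l(K_f)$ projects isomorphically onto $\mathcal K_l(\operatorname{Lex}K_f)$. Its limit under the one-parameter subgroup is then $\mathcal K_l(\operatorname{Lex}K_f)$, as required. ∎

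### 5.2. The bound $\Psi$

In this subsection, $q$ is the number of indices with $e_i=2$, and $\theta=(1-t^2)^{-(r-q)}$. For $q<l\le r$, put $\xi_l=x_l^{e_l-1}\zeta_l$. By Tate's construction [T], $\operatorname{Tor}^A(A/K,k)$ is the homology of
$$\mathcal C(K)\langle X_{q+1},\dots,X_r\rangle,$$
where $X_l$ is a divided power variable of homological degree $2$ with differential $\xi_l$.

Call a multidegree *special* if it is that of a product of powers of the $x_l^{e_l}$, $q<l\le r$. For monomial $K$, both $\mathcal C(K)$ and Tate's complex split into a special and a nonspecial part.

Let $\Delta(K)$ be the simplicial complex $\{\sigma\subseteq\{q+1,\dots,r\}:x^\sigma\notin K\}$. For a family $\Delta$ of sets, put $F_\Delta=\sum_{\sigma\in\Delta}t^{|\sigma|}$. The special part of $\mathcal C(K)$ has zero differential and basis $\prod_{l\in\sigma}\xi_l$, for $\sigma\in\Delta(K)$. It is thus the exterior face ring $k\{\Delta(K)\}$.

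For any simplicial complex $\Delta$, the complex $k\{\Delta\}\langle X\rangle$ is the Cartan complex. It computes the Betti numbers of $k\{\Delta\}$ over the exterior algebra on the $\xi_l$ [AHH]. Let $\rho_\Delta$ be the generating series of its boundaries. Its homology has series $\theta F_\Delta-(1+t)\rho_\Delta$.

Filtering by degree in the $X_l$ bounds the nonspecial homology of Tate's complex by $\theta(P_n(K)-F_{\Delta(K)})$. Therefore
$$P^A_{A/K}\le\Psi(K):=\theta P_n(K)-(1+t)\rho_{\Delta(K)}.\tag{6}$$
We define $\Psi$ for ideals of $B$ in the same way.

The Cartan complex of $\Delta\cap\Delta'$ is a quotient of those of $\Delta$ and $\Delta'$, and boundaries map onto boundaries. Hence $\rho_{\Delta'}\le\rho_{\Delta\cap\Delta'}+\theta F_{\Delta'\setminus\Delta}\le\rho_\Delta+\theta F_{\Delta'\setminus\Delta}$. It follows that $\Psi(K)\le\Psi(K')$ whenever some complex $\Delta$ satisfies
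$$(1+t)\rho_\Delta\le(1+t)\rho_{\Delta(K)}\quad\text{and}\quad P_n(K')-P_n(K)\ge(1+t)F_{\Delta(K')\setminus\Delta}.\tag{7}$$

**Lemma 6.** $\Psi(K)\le\Psi(K^*)$.

*Proof.* Take $\Delta=\Delta(K)$, unless $q<i<j\le r$ and $a=b$. In that case let $\Delta$ be the following shift of $\Delta(K)$. For $\tau$ avoiding $i$ and $j$, put $\tau\cup j$ in $\Delta$ if at least one of $\tau\cup i,\tau\cup j$ lies in $\Delta(K)$, and put $\tau\cup i$ in $\Delta$ if both do. The other faces are unchanged.

The face ideal of this shift is the limit of that of $\Delta(K)$ under $\xi_j\mapsto\xi_j+s\xi_i$ as $s\to\infty$. Since $F_\Delta=F_{\Delta(K)}$, semicontinuity of Betti numbers gives the first inequality of (7).

The $(x,y)$-part of any $x^\sigma$ is $1$, $x^{a-1}$, $y^{b-1}$ or $x^{a-1}y^{b-1}$. The first and last are alone in their degrees in $V$, and the second is lex-largest in its degree. So every face of $\Delta(K^*)\setminus\Delta$ has the form $\tau\cup j$, with $i,j\notin\tau$ and $3\le b<\infty$. For $f=x^\tau$, the ideal $K_f$ contains $y^{b-1}$ and $x^{b-1}$ (which is zero if $a<b$), but not all of $[V]_{b-1}$.

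Let $Q'=k[x,y]$ if $i>q$, and $Q'=k[x,y]/(x^2)$ otherwise. Let $H,H^*\subset Q'$ be the preimages of $K_f$ and $\operatorname{Lex}K_f$. In the multidegree of $y^b\prod_{l\in\tau}x_l^{e_l}$, for the grading of Lemma 5, the homology of $\mathcal C(K)$ is $[\operatorname{Tor}^{Q'}(Q'/H,k)]_b$ shifted by $|\tau|$. The same holds for $K^*$ and $H^*$. We claim that $\beta_{1,b}$ and $\beta_{2,b}$ are both strictly larger for $Q'/H^*$ than for $Q'/H$.

* Suppose $i>q$, and let $h=\dim[H]_{b-1}$. The monomials of $[H]_{b-1}$ do not form a lex interval, so they have at least $h+2$ multiples of degree $b$. Those of $[H^*]_{b-1}$ have $h+1$. So $\beta_{1,b}$ increases strictly. Since the Hilbert functions agree, so does $\beta_{2,b}$.
* Suppose $i\le q$. Then $H=(y^{b-1})$ and $H^*=(xy^{b-2},y^b)$. The quotient $Q'/H$ has no Betti numbers in degree $b$. The ideal $H^*$ has the minimal generator $y^b$ and the minimal relation $x\cdot xy^{b-2}=0$.

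Distinct faces give distinct multidegrees. Together with Lemma 5, this proves the second inequality of (7). ∎

**Lemma 7.** *If $K\subset B$ is stable of colength $d$, then $\Psi(K)\le\Psi(C_d)=P^B_{B/C_d}$.*

*Proof.* Let $M$ and $D$ be the staircases of $K$ and $C_d$. By (2), Lemma 3(a) and Lemma 1,
$$P_r(C_d)-P_r(K)=\sum_{u\in D\setminus M}\big(w(\varphi(u))-w(u)\big)\ge(1+t)F_{\Delta(C_d)\setminus\Delta(K)} .$$
So (7) gives the inequality.

For the equality, consider a nonzero nonspecial multigraded piece $\mathcal C(C_d)_\alpha$. There is an index $l$ with either $l\le q$ and $\alpha_l>0$, or $l>q$ and $0<\alpha_l<e_l$. As in the proof of (1), this piece is a shifted cone of a surjection given by multiplication by $x_l$. Its homology is therefore represented by cycles in the kernel of that surjection.

The coefficients of these cycles are combinations of monomials $u$ with $0\ne ux_l\in C_d$. Since $D$ is a segment, $\mathfrak m^2u\subseteq C_d$. Since $e_i\ge3$ for $i>q$, these cycles are killed by every $\xi_i$.

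Choose such cycles representing a basis of the nonspecial homology of $\mathcal C(C_d)$. Their products with the divided monomials in the $X_i$ span a subcomplex with zero differential. Its inclusion into the nonspecial part of Tate's complex is a quasi-isomorphism on associated graded complexes, and hence a quasi-isomorphism. So (6) is an equality for $C_d$. ∎

## 6. Proofs of Theorem A and Corollary C

For stable $K\in\mathcal M(p)$, put $d(K)=\dim B/(K\cap B)$ and $\ell_j(K)=\ell(K\cap A_{j+1})$ for $r\le j<n$. For $s\gg0$, slicing gives $H_{j+1}(K,s)=\dim[A_j/(K\cap A_{j+1})_\top]_{\le s}$. Hence
$$\ell_j(K)=\sum_{i\le s}H_j(K,i)-H_{j+1}(K,s).$$
Taking differences in $s$ shows, by descending induction on $j$, that $H_j(K,s)$ depends only on $p$ for $s\gg0$. So the ideal $E$ of Proposition 4 satisfies
$$\ell_j(K)\le\ell_j(E),\qquad \ell_r(E)-\ell_r(K)=d(E)-d(K).\tag{8}$$
If $r=n$, we have simply $d(K)=d(E)$.

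We treat the two resolutions together. Over $T$, take $q=0$, $\Phi=P_n$ (or $P_r$ for ideals of $B$) and $\Pi_j=\pi_j$. Over $A$, take $q$ as in §5.2, $\Phi=\Psi$ and $\Pi_j=\theta\pi_j=P^{A_j}_k$ for $j\ge r$.

In both cases, $\Phi(K)$ bounds the relevant Poincaré series of $A/K$. By Lemmas 5 and 6, it suffices to bound $\Phi(K)$ for stable $K\in\mathcal M(p)$. For such $K$, (1) gives
$$\Phi(K)=\Phi(K\cap B)+t\sum_{j=r}^{n-1}\ell_j(K)\Pi_j .$$
The proof of (1) for $j>r$ applies equally to Tate's complex. So the true Poincaré series over $A$ and $B$ satisfy the same identity. By Lemma 7, $\Phi(C_d)$ and $\Phi(E)$ are therefore true Poincaré series.

We have $\Phi(K\cap B)\le\Phi(C_{d(K)})$. Over $A$ this is Lemma 7, and over $T$ it follows from (2) and Lemmas 1 and 3. The exact sequence $0\to k\to B/C_{d+1}\to B/C_d\to0$ gives $\Phi(C_d)\le\Phi(C_{d+1})+t\Pi_r$. With (8), we obtain
$$\Phi(K)\le\Phi(C_{d(E)})+t\,(d(E)-d(K))\Pi_r+t\sum_j\ell_j(K)\Pi_j\le\Phi(E).$$
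So $\mathcal E=ER$ satisfies Theorem A. Its construction does not involve the field. ∎

For Corollary C, the case $r=0$ is Theorem A, so let $r\ge1$. We use the following result of [O]. In characteristic zero, let $J\subseteq T$ be a homogeneous ideal containing a regular sequence of degrees $e_1,\dots,e_r$. Then there is a lex ideal $L\subseteq A$ such that $A/L$ has the Hilbert function of $T/J$ and $\beta^T_{i,j}(T/J)\le\beta^T_{i,j}(A/L)$ for all $i,j$.

Choose coordinates so that $z$ is regular on both $S/I_X$ and $S/I_Z$, and let $J$ be the image of $I_Z$ in $T$. Then $LR\in\mathcal H(p)$, and Theorem A applies. ∎

## 7. Proof of Theorem B

Here $A=k[x_1,\dots,x_5]/(x_1^2,x_2^9)$. Mermin and Murai [MM] proved, over any field, that replacing $K\subseteq A$ by $\operatorname{Lex}K$ does not decrease the Betti numbers of $A/K$ over $T$. So if a simultaneous maximizer exists, there is a lex one in $\mathcal M(p)$. As in §4.1, it has colength $344$ in $U=(x_1,x_2^7)$.

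Let $K\subset U$ be stable of colength $344$. The monomials of $U\setminus K$ form a set
$$N=x_1N'\sqcup x_2^7N'',$$
where $N'$ and $N''$ are staircases in $A'=k[x_2,\dots,x_5]/(x_2^9)$ and $A''=k[x_2,\dots,x_5]/(x_2^2)$. Put $m_j=|N\cap A_j|$. Formula (2) with $q=0$ gives
$$\beta_5(A/K)=m_4,\qquad\beta_1(A/K)\le2+m_1+m_2+m_3+m_4,$$
with equality in the second formula if $x_1x_2^8\notin N$.

Taking $N'$ and $N''$ to be segments of the following sizes gives two stable ideals.

| size of $N'$ | size of $N''$ | $m_1$ | $m_2$ | $m_3$ | $m_4$ | $\beta_1$ | $\beta_5$ |
|---|---|---|---|---|---|---|---|
| 330 | 14 | 1 | 8+2 | 36+5 | 120+9 | 183 | 129 |
| 210 | 134 | 1 | 7+2 | 28+12 | 84+46 | 182 | 130 |

We show that $m_4\ge130$ forces $(|N'|,|N''|)=(210,134)$. Lemma 3(a) then gives $\beta_1\le182$, which proves the theorem.

Let $\kappa'(b)$ and $\kappa''(b)$ be the least sizes of staircases in $A'$ and $A''$ with at least $b$ monomials not divisible by $x_5$. By Lemma 3(a), these minima are attained by segments. So the $b$-th increment of each function is $1$ plus the $x_4$-exponent of the $b$-th monomial not divisible by $x_5$. Write $\langle s\rangle$ for the run $s,s-1,\dots,1$. For $b\le130$, the increments are
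$$\kappa':\ \langle1\rangle;\ \langle2\rangle\langle1\rangle;\ \langle3\rangle\langle2\rangle\langle1\rangle;\ \dots\qquad\quad\kappa'':\ \langle1\rangle;\ \langle2\rangle\langle1\rangle;\ \langle3\rangle\langle2\rangle;\ \langle4\rangle\langle3\rangle;\ \dots$$

Put $\phi'(b)=\kappa'(b)-3b$ and $\phi''(b)=\kappa''(b)-3b$. Each is concave along a run $\langle s\rangle$ and changes by $s(s-5)/2$ across it. In particular:

* At $b=1,4,10,20,35,56,84,120$, the values of $\phi'$ are $-2,-7,-15,-25,-35,-42,-42,-30$.
* At $b=92,99,105,110,114,117$, they are $-30,-23,-20,-20,-22,-25$.
* At $b=1,4,9,16,25,36,43,49,57$, the values of $\phi''$ are $-2,-7,-13,-18,-20,-17,-10,-7,5$.

Summing the increments gives the following lower bounds.

| $b$ | 0–80 | 81–82 | 83 | 84 | 85–86 | 87–93 | 94–117 | 118–130 |
|---|---|---|---|---|---|---|---|---|
| $\phi'(b)\ge$ | −42 | −38 | −40 | −42 | −37 | −30 | −25 | −30 |
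| $\phi''(130-b)\ge$ | −2 | −7 | −4 | −4 | −7 | −13 | −20 | −13 |

If $m_4\ge130$, then $|N'|\ge\kappa'(b)$ and $|N''|\ge\kappa''(130-b)$ for some $0\le b\le130$. Thus $\phi'(b)+\phi''(130-b)\le344-390=-46$, and the table forces $b=84$. Since $\kappa'(84)=210$ and $\kappa''(46)=134$, the sizes are as claimed. ∎
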